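# A short proof of boundedness for surfaces with polyhedral Mori cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a non-singular projective surface with finite polyhedral Mori cone and Picard number $\rho\ge 3$. Write $\delta_E$ and $p_E$ for the largest values of $-C^2$ and $p_a(C)$ on its exceptional curves $C$. Nikulin proved that such a surface has an ample effective divisor of degree bounded in terms of $\rho,\delta_E$ and, over $\mathbb C$, a very ample divisor of degree bounded in terms of $\rho,\delta_E,p_E$. We derive this theorem directly from the Hodge index inequality. The proof uses neither the theorem on narrow parts of hyperbolic polyhedra nor the Perron–Frobenius theorem. For nef cones it also yields the narrow parts theorem, with the constant $30$ in place of $62$.

## 0. Introduction

Throughout, $X$ is a non-singular projective surface over an algebraically closed field, its Mori cone is finite polyhedral, and its Picard number $\rho$ is at least $3$. An irreducible curve of negative square is called *exceptional*. Put
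$$
\delta_E=\max\,(-C^2),\qquad p_E=\max\,p_a(C),
$$
where $C$ runs over the exceptional curves. We give a new proof of Nikulin's theorem [N4, Theorem 1.1] that *these three numbers bound the degree of a polarization of $X$*. The exact statement is Theorem 1.1 below.

The difficulty in [N4] lies in a lemma quoted from [N1, Appendix]. It provides $\rho$ exceptional curves with bounded intersection numbers which span the Néron–Severi space and have a connected dual graph. As described in [N2, Sect. 1.1], its proof rests on trigonometry of the angles under which the faces of a hyperbolic polyhedron are seen from an interior point. The Perron–Frobenius theorem then turns these curves into an ample divisor.

We construct the ample class directly, so that neither spanning nor connectedness has to be proved. Orthogonal projection of an ample class along an exceptional curve gives a non-negative combination of that curve and its neighbours (Lemma 1.2). For a suitable curve, a small correction makes this combination ample (Lemma 1.3). One inequality (Lemma 1.1) bounds all the intersection numbers involved.

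Several ideas come from earlier work. Looking at curves of extremal degree is Nikulin's method. According to [N5, Sect. 3], he starts from an adjacent pair with the largest sum of degrees. Our choice is a variant which maximizes the smaller of the two degrees. The case $t=1$ of Lemma 1.1 is his estimate for the faces adjacent to a farthest face. For polygons, that is for $\rho=3$, finer results are in [N3, Sect. 4], and Allcock [A, Sect. 3] gave a simpler argument with bisectors which is confined to the plane. Allcock's analysis already treats separately an edge orthogonal to its neighbours, and his basic inequality gives the same constants $7$ and $15$. Projection of an interior point to a farthest facet is also used by Kolpakov [Ko] for right-angled polytopes. The final steps, finiteness of the set of intersection matrices and the use of Reider's theorem, follow [N4].

Sect. 1 contains the whole proof. In Sect. 2, which is not needed for it, we recover the lemma on narrow parts for nef cones.

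## 1. Boundedness of surfaces with finite polyhedral Mori cone

Let $\operatorname{NS}(X)$ be the group of divisors modulo numerical equivalence, and $V=\operatorname{NS}(X)\otimes\mathbb R$. For $S\subset V$, let $\operatorname{cone}(S)$ be the set of non-negative linear combinations of elements of $S$. The Mori cone $\operatorname{NE}(X)$ is the cone of the classes of curves. We write $\operatorname{Exc}(X)$ for the set of exceptional curves, $K$ for the canonical divisor, and $V^+$ for the component of $\{x\in V\mid x^2>0\}$ containing the ample classes.

We use the following standard facts.

1. *Hodge index inequality.* If $B,x\in V$ and $B^2>0$, then $x^2\le (B\cdot x)^2/B^2$.
2. The set $\operatorname{Exc}(X)$ is finite, and $V^+\subset\operatorname{NE}(X)=\operatorname{cone}(\operatorname{Exc}(X))$.
3. *Kleiman's criterion* [Kl]. In view of (2), it says that a class in $V$ is ample if and only if it is positive on every exceptional curve.
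4. *Reider's theorem* [R], in the following form. If $h$ is an ample divisor on a non-singular complex projective surface, then $K+4h$ is very ample.

We recall why (2) holds. The cone $\operatorname{NE}(X)$ is closed, so it contains $V^+$ by Riemann–Roch. It is generated by finitely many extremal rays, each spanned by an irreducible curve $C$ and lying on at least $\rho-1\ge2$ facets. If $C^2\ge0$, these facets would all support the round cone $\overline{V^+}$ at $C$, where it has at most one supporting hyperplane. So these curves are exceptional. Any other irreducible curve meets them non-negatively and hence has non-negative square.

**Theorem 1.1** (Nikulin). *There are functions $N(\rho,\delta_E)$ and $N'(\rho,\delta_E,p_E)$ with the following property. Every surface $X$ with finite polyhedral Mori cone and invariants $\rho\ge3$, $\delta_E$, $p_E$ has an ample effective divisor $h$ with $h^2\le N(\rho,\delta_E)$. If the ground field is $\mathbb C$, it also has a very ample divisor $h'$ with $h'^2\le N'(\rho,\delta_E,p_E)$.*

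*Proof.* Normalize the exceptional curves by setting
$$
P=\{\,C/\sqrt{-C^2}\ \mid\ C\in\operatorname{Exc}(X)\,\}\subset V .
$$
Then $e^2=-1$ and $e\cdot f\ge0$ for distinct $e,f\in P$. We call distinct $e,f\in P$ *neighbours* if $e\cdot f\le1$.

Since the ample cone is open, we can fix an ample class $H\in V$ for which the *degrees* $d(e)=H\cdot e>0$, $e\in P$, are pairwise distinct. The orthogonal projection of $H$ to $e^\perp$ is $H_e=H+d(e)\,e$, and
$$
H_e\cdot e=0,\qquad H_e\cdot c>0\quad\text{for all } c\in P\setminus\{e\}.
\tag{1.1}
$$

**Lemma 1.1.** *Let $t\ge0$ and $e,c,c'\in P$. If $d(c),d(c')\le d(e)$ and $c\cdot e,\ c'\cdot e\le t$, then $c\cdot c'<4t+3$.*

*Proof.* Put $B=(t+1)H/d(e)+e$. Then $B^2>2t+1$, and both $B\cdot c$ and $B\cdot c'$ lie in $[0,\,2t+1]$ (note that $B\cdot e=t$). By (1),
$$
2\,c\cdot c'-2=(c+c')^2\le\frac{4(2t+1)^2}{B^2}<4(2t+1).\qquad\square
$$

**Lemma 1.2.** *For each $e\in P$, the class $H_e$ is a non-negative combination of the vectors $f+(f\cdot e)\,e$, where $f$ runs over the neighbours of $e$. In particular, $e$ has a neighbour.*

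*Proof.* Let $\pi(x)=x+(x\cdot e)\,e$ be the projection to $e^\perp$. By (2), the cone $Q=\pi(\operatorname{NE}(X))$ contains $H_e\ne0$ and the open subset $V^+\cap e^\perp$ of $e^\perp$. It is generated by the finitely many vectors $\pi(f)$, $f\in P\setminus\{e\}$, and $H$ is positive on each of them. So $Q$ contains no line and is generated by those $\pi(f)$ which span extremal rays.

If $f\cdot e>1$, then $\pi(f)^2=(f\cdot e)^2-1>0$. Thus $\pi(f)$ lies in $V^+\cap e^\perp$ and is interior to $Q$. Since $\dim e^\perp\ge2$, it does not span an extremal ray. $\square$

**Lemma 1.3.** *There is a subset $S\subset P$ such that $\operatorname{cone}(S)$ contains an ample class $A$, and $c\cdot c'<15$ for all $c,c'\in S$.*

*Proof.* Call an element of $P$ a *peak* if its degree exceeds the degrees of all its neighbours. A neighbour of a peak is never a peak.

**Case 1.** *Some peak $f$ has a neighbour $g$ with $f\cdot g>0$.*

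Let $S$ consist of $f$ and its neighbours. By Lemma 1.1 with $t=1$, all products in $S$ are less than $7$. For small $\varepsilon>0$, the class $A=H_f+\varepsilon g$ is ample by (1.1) and (3). It lies in $\operatorname{cone}(S)$ by Lemma 1.2.

**Case 2.** *Every peak is orthogonal to all its neighbours.*

The element of least degree has a neighbour, so it is not a peak. Let $e$ be the non-peak of greatest degree, and put
$$
S=\{\,c\in P\ \mid\ d(c)\le d(e),\ \ c\cdot e\le3\,\}.
$$
By Lemma 1.1 with $t=3$, all products in $S$ are less than $15$. The set $S$ contains $e$ and all its neighbours of smaller degree.

Let $f$ be any neighbour of $e$ of greater degree. There is at least one, and it is a peak by the choice of $e$. A neighbour $c$ of $f$ is not a peak, so $d(c)\le d(e)<d(f)$. Moreover $c\cdot f=e\cdot f=0$. Lemma 1.1, applied to the triple $f,c,e$ with $t=0$, gives $c\cdot e<3$. Thus all neighbours of $f$ belong to $S$. They are orthogonal to $f$, so Lemma 1.2 gives
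$$
H_f=H+d(f)\,f\ \in\ \operatorname{cone}(S).
\tag{1.2}
$$

By Lemma 1.2 again, $H_e$ is a non-negative combination of $e$ and its neighbours. Each term either lies in $\operatorname{cone}(S)$ or, by (1.2), does so after adding a positive multiple of $H$. Hence
$$
H_e+\lambda H\in\operatorname{cone}(S)\quad\text{for some }\lambda\ge0 .
\tag{1.3}
$$
Take one $f$ as in (1.2). The class $A=H_e+\lambda H+H_f$ lies in $\operatorname{cone}(S)$, and it is ample by (1.1) and (3), because $e\ne f$. $\square$

We return to the theorem. By Carathéodory's theorem, $A$ is a positive combination of linearly independent elements of $S$. Undoing the normalization, we get
$$
A=b_1E_1+\dots+b_rE_r,\qquad r\le\rho,\quad b_i>0,\quad E_i\in\operatorname{Exc}(X),
$$
where $-\delta_E\le E_i\cdot E_j<15\,\delta_E$. So for given $\rho$ and $\delta_E$ only finitely many integer matrices $\Gamma=(E_i\cdot E_j)$ occur. The system
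$$
x_i>0,\qquad(\Gamma x)_i>0\qquad(1\le i\le r)
\tag{1.4}
$$
has the real solution $(b_i)$. Its inequalities are strict and homogeneous, so it has an integer solution $(a_i)$. Fix one such solution for each $\Gamma$, and put
$$
h=a_1E_1+\dots+a_rE_r .
$$
This divisor is effective, and $h\cdot E_i>0$ by (1.4). Any other exceptional curve $C$ meets some $E_i$, since $A\cdot C>0$. Hence $h\cdot C>0$ too, and $h$ is ample by (3). The number $h^2$ depends only on $\Gamma$, so it is bounded in terms of $\rho$ and $\delta_E$.

Over $\mathbb C$, the divisor $h'=K+4h$ is very ample by (4). By adjunction,
$$
0<h'\cdot h=4h^2+\sum_i a_i\bigl(2p_a(E_i)-2-E_i^2\bigr)\le4h^2+(2p_E+\delta_E)\sum_i a_i .
$$
Since $h^2\ge1$, the inequality (1) gives $h'^2\le(h'\cdot h)^2$, which is bounded in terms of $\rho$, $\delta_E$ and $p_E$. Theorem 1.1 is proved. $\square$

**Remark 1.1.** The constants can be made explicit. The polyhedron given by $x_i\ge1$, $(\Gamma x)_i\ge1$ is non-empty and contains no line, so it has a vertex. Clearing its denominators by Cramer's rule gives an integer solution of (1.4) with $a_i\le\rho!\,(15\delta_E)^{\rho-1}$. With $s=\rho\cdot\rho!\,(15\delta_E)^{\rho-1}$, one may therefore take
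$$
N=15\,\delta_E\,s^2,\qquad N'=\bigl(4N+(2p_E+\delta_E)\,s\bigr)^2 .
$$

## 2. Narrow parts of polyhedral nef cones

The properties of spanning and connectedness, which were not needed above, follow from a general choice of $H$. This gives [N4, Lemma 1.1] with $62$ replaced by $30$. The result of [N1] covers all convex hyperbolic polyhedra of finite volume, whereas our argument uses that distinct curves meet non-negatively.

**Theorem 2.1.** *For $X$ as in Theorem 1.1, the space $V$ has a basis of exceptional curves $E_1,\dots,E_\rho$ with connected dual graph such that*
$$
\frac{2\,(E_i\cdot E_j)}{\sqrt{E_i^2E_j^2}}<30\qquad\text{for all } i,j.
$$

*Proof.* In Sect. 1, choose $H$ also outside the finitely many proper subspaces spanned by subsets of $P$. The span of the set $S$ of Lemma 1.3 contains $H$. Indeed, in Case 1 it contains $f$ and $H_f$, and in Case 2 it contains $e$ and the class (1.3). Hence $S$ spans $V$, and we can complete $E_1,\dots,E_r$ to a basis by curves from $S$. Lemma 1.3 gives the stated inequality.

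Adding a small positive multiple of $E_1+\dots+E_\rho$ to $A$, we may assume that all coordinates of the ample class $A$ in this basis are positive. A splitting of the basis into two non-empty orthogonal parts would give $A=A_1+A_2$ with $A_1\cdot A_2=0$ and $A_k^2=A\cdot A_k>0$ for $k=1,2$. This contradicts (1). $\square$

## References

[A] D. Allcock, *The reflective Lorentzian lattices of rank 3*, Mem. Amer. Math. Soc. **220** (2012); arXiv:1010.0486.

[Kl] S. L. Kleiman, *Toward a numerical theory of ampleness*, Ann. of Math. **84** (1966), 293–344.

[Ko] A. Kolpakov, *Sharp dimension bounds for right-angled hyperbolic polytopes*, arXiv:2610.38900.

[N1] V. V. Nikulin, *On arithmetic groups generated by reflections in Lobachevskii spaces*, Math. USSR-Izv. **16** (1981), 573–601.

[N2] V. V. Nikulin, *Reflection groups in hyperbolic spaces and the denominator formula for Lorentzian Kac–Moody Lie algebras*, arXiv:alg-geom/9503003.

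[N3] V. V. Nikulin, *On the classification of hyperbolic root systems of the rank three. Part II*, arXiv:alg-geom/9712033.

[N4] V. V. Nikulin, *A remark on algebraic surfaces with polyhedral Mori cone*, Nagoya Math. J. **157** (2000), 73–92. Statement numbers refer to the arXiv version of June 1998.

[N5] V. V. Nikulin, *On algebraic varieties with finite polyhedral Mori cone*, arXiv:math/0305040.

[R] I. Reider, *Vector bundles of rank 2 and linear systems on algebraic surfaces*, Ann. of Math. **127** (1988), 309–316.
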